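# Sharp stability of the Yamabe quotient of Euclidean domains in every dimension

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $n\ge3$, $2^*=\frac{2n}{n-2}$ and $\alpha=\frac{n-2}{2(n-1)}$. For a smooth bounded domain $\Omega\subset\mathbb R^n$ put
$$E(u)=\int_\Omega|\nabla u|^2+\alpha\int_{\partial\Omega}Hu^2,\qquad Q(\Omega)=\inf_u\frac{E(u)}{\|u\|_{2^*}^2},$$
where $H=n-1$ for the unit ball $B$. The deficit $\delta(\Omega)=Q(B)-Q(\Omega)$ is Möbius invariant. Let
$$\mathcal A(\Omega)=\min\{r_2/r_1-1:\ B(x,r_1)\subset\Omega\subset B(x,r_2)\}.$$
Let $K(\Omega)$ be the least dilatation of a quasiconformal map of $B$ onto $\Omega$. Throughout, $\nu$ is the *inner* unit normal.

**Previous results.** Escobar [E] showed that $\delta\ge0$, with equality only for balls. He asked how $Q$ is related to quasiconformal dilatation.

Mazurowski and Yao [MY] treated $n=3$ with connected boundary. They proved that $\mathcal A\to0$ as $\delta\to0$, with rate $\delta^{1/9}$. They also proved Gromov–Hausdorff closeness at that rate, and that small deficit forces $\Omega$ to be diffeomorphic to a ball. Their method uses Gauss–Bonnet and gives no upper bound for $K$.

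For the companion trace quotient, Mukherjee and Sarkar [MS] obtained quadratic estimates under a priori assumptions. They control the $H^{3/2}$ norm of boundaries that are $C^2$-small graphs over a sphere. For $n\ge6$ they control the Fraenkel asymmetry of star-shaped domains with uniform bounds in a $C^6$ Hölder norm.

**New results.** We obtain the optimal rate in every dimension, with no a priori bounds on the geometry.

**Theorem 1.** For every $n\ge3$ there are $\delta_0,C>0$ with the following property. Let $\Omega\subset\mathbb R^n$ be a smooth bounded domain with connected boundary and $\delta=\delta(\Omega)\le\delta_0$. Then, after a translation and a dilation:

- (a) $B(0,1-C\sqrt\delta)\subset\Omega\subset B(0,1+C\sqrt\delta)$.
- (b) $\int_{\partial\Omega}|\nu(y)+y|^2\le C\delta$.
- (c) The length metric satisfies $d_\Omega(x,y)\le|x-y|+C\sqrt\delta$. Hence $d_{GH}((\Omega,d_\Omega),B)\le C\sqrt\delta$.
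- (d) $\overline\Omega$ is diffeomorphic to $\overline B$.

In particular, every smooth bounded domain with connected boundary satisfies
$$Q(B)-Q(\Omega)\ge c(n)\min\{\mathcal A(\Omega),1\}^2 .$$

**Theorem 2.** If moreover $n=3$, then $\Omega$ is the image of $B$ under a $(1+C\sqrt\delta)$-quasiconformal homeomorphism of $\mathbb R^3\cup\{\infty\}$. Thus $K(\Omega)\le1+C\sqrt\delta$.

**Theorem 3.** Let $n\ge3$. For small $t>0$, the ellipsoid $\Omega_t$ with semiaxes $1+t,1,\dots,1$ has $\delta\le Ct^2$, $\mathcal A=t$ and $K\ge1+ct$. So the exponent $1/2$ is optimal in Theorems 1(a) and 2. There are also smooth domains with $K\to1$ and $Q\to-\infty$.

Theorems 2 and 3 answer Escobar's question near the ball in dimension three.

Connectedness of the boundary is necessary. Indeed $\delta(B\setminus\overline B(0,r))\to0$ as $r\to0$, because the Yamabe constant of the double $S^{n-1}\times S^1$ tends to that of $S^n$ [Sc]. Our constants are not explicit, and we do not treat the trace quotient. For $n=3$ we use the qualitative theorem of [MY] as an input.

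**Method.** Sections 2–3 prove a quadratic estimate for Reifenberg-flat sets near a hemisphere. Section 4 applies it at the smallest scale where flatness fails. Section 5 applies it to all Möbius images of $\Omega$. Building a test function from a gradient, and selecting a smallest scale, are ideas from [MY]. Our replacement for Gauss–Bonnet is a Newton tensor identity in the spirit of Reilly [Rl].

Constants $c,C>0$ depend only on $n$ unless stated otherwise.

## 2. A test function on nearly hemispherical sets

We use chordal distance on $S^n\subset\mathbb R^{n+1}$, and the conformal map $\Pi(y)=(2y,|y|^2-1)/(1+|y|^2)$. On the sphere, $E$ has the extra term $c_n\int u^2$, where $c_n=n(n-2)/4$. Conformal transplantation preserves $E$ and $\|u\|_{2^*}$. We have $Q(B)=c_nV^{2/n}$, where $V=|S^n|/2$.

Let $W$ be an open set in $\mathbb R^n$ or $S^n$ and let $x\in\partial W$. We say $W$ is **$\eta$-flat at $(x,t)$** if there is a unit tangent vector $v$ at $x$, the *flatness direction*, such that for $y\in B(x,t)$,
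$$(y-x)\cdot v>\eta t\ \Rightarrow\ y\in W,\qquad (y-x)\cdot v<-\eta t\ \Rightarrow\ y\notin W.$$

Let $U\subset S^n$ be open and $0\le\sigma\le\eta$. If $\sigma>0$, fix $o\in\partial U$ and put $R(x)=|x-o|$. If $\sigma=0$, put $R\equiv2$. Call $U$ **$(\eta,\sigma)$-admissible** if:

- $\{x\cdot N>\eta\}\subset U\subset\{x\cdot N>-\eta\}$ for some $N\in S^n$;
- the first Dirichlet eigenvalue of $U$ is $n$;
- $U$ is a smooth domain near each boundary point with $R\ge\eta\sigma$;
- $U$ is $\eta$-flat at $(x,t)$ whenever $x\in\partial U$ and $\max(R(x),t)\ge\eta\sigma$.

We take $\eta$ small. The letter $\epsilon$ denotes positive quantities that depend only on $n,\eta$ and tend to $0$ with $\eta$.

Put $d=\operatorname{dist}(\cdot,S^n\setminus U)\le R$ and $G=\overline U\cap\{R\ge2\eta\sigma\}$. We use two standard consequences of flatness (cf. [KT]).

**(G1)** Any $x,y\in G$ are joined by a curve of length at most $C|x-y|$ on which $d$ is at least $c$ times the length to the nearer endpoint.

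To construct it, take a boundary point $\hat x$ nearest to $x$. Join the points at distance $t/2$ from $\hat x$ in the flatness directions at $(\hat x,t)$, for dyadic $t$ from $d(x)$ up to the scale $|x-y|$. Do the same for $y$. Along this curve $R\ge c\min(R(x),R(y))$ and
$$\int d^{-1}\le C\log\Big(2+\frac{|x-y|}{\min(d(x),d(y))}\Big).$$

**(G2)** There is $\gamma=\gamma(n)\in(0,\frac14)$ with $\int_{G\cap B(x,t)}d^{-2\gamma}\le Ct^{n-2\gamma}$ for all balls. This holds because $\partial U\cap\{R\ge\eta\sigma\}$ is uniformly porous.

Let $\rho\ge0$ be the first eigenfunction. It is positive on the component containing $G\cap U$, since all other components are tiny. Its 1-homogeneous extension is harmonic, with gradient and Hessian
$$Z=\nabla\rho+\rho x,\qquad T=\nabla^2\rho+\rho g .$$
Put
$$P=|Z|^2,\qquad s=\rho/\sqrt P,\qquad a=|T|/\sqrt P,\qquad f=P^{\alpha/2},$$
and normalize $P(N)=1$. The tensor $T$ is trace-free and Codazzi, and
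$$|\nabla Z|=|T|,\qquad\nabla P=2T\nabla\rho,\qquad\Delta P=2|T|^2,\qquad\Delta|T|^2\ge0.$$
The last inequality holds because each Cartesian entry $u$ of the Hessian is harmonic of degree $-1$, so that $\Delta u=(n-2)u$ on the sphere. By Hopf's lemma, $P>0$ up to the smooth boundary.

**Lemma 4.** On $U\cap\{R\ge\sqrt\eta\,\sigma\}$ we have $d/2\le s\le2d$ and $d\,a\le\epsilon$. As $\eta\to0$, $\rho\to x\cdot N$ smoothly on compact subsets of the open hemisphere.

*Proof.* Take $\eta_k\to0$ and points $y_k$ in the stated region. Rescale so that $d(y_k)=1$. A subsequence of the sets converges to a half-space or a hemisphere. The exceptional ball $\{R<2\eta_k\sigma_k\}$ shrinks to a point or escapes to infinity.

Extend $u_k=\rho_k/\rho_k(y_k)$ by zero. It satisfies $\Delta u_k\ge-4nu_k$ weakly. Harnack's inequality and (G1) give $u_k\le Cd^{-M}$ on bounded parts of $G$, with $M=M(n)$. By (G2), $u_k^{\gamma/M}$ is locally bounded in $L^1$ there.

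The local maximum principle holds for every positive exponent [HL, Theorem 4.1]. It bounds $u_k$ locally uniformly away from the exceptional point. The maximum principle on a small ball extends the bound across that point.

Barriers now show that a limit of $u_k$ vanishes continuously on the limiting boundary. The limit is a positive harmonic function on a half-space, or a first eigenfunction of a hemisphere. In either case it is a multiple of the height function. Smooth interior convergence gives all the claims. ∎

Since $|\nabla\log P|\le2a$, integration along (G1) gives, for $R(x),R(y)\ge\sigma/4$,
$$\frac{P(x)}{P(y)}\le\Big(2+\frac{|x-y|}{\min(d(x),d(y))}\Big)^\epsilon. \tag{1}$$
In particular, in that region,
$$P^{\pm1}\le(8/d)^\epsilon,\qquad |P^j-1|\le\epsilon d^{-\gamma}\quad(0\le j\le2). \tag{2}$$

For a smooth $\zeta$ vanishing on $\{R<\sigma/2\}$, put
$$F=\int_U\zeta^2f^2,\quad L=\int_Uf^2|\nabla\zeta|^2,\quad D=\int_U\zeta^2f^2a^2,\quad J=\int_U\zeta^2f^2s^2a^2 .$$

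**Lemma 5.** We have
$$E(\zeta f)=c_nF+L-\tfrac{n-2}2J-\tfrac{\alpha^2}2\big(D-(n-1)J\big)+O(\epsilon)(D+L). \tag{3}$$
In particular,
$$E(\zeta f)\le c_nF+(1+\epsilon)L-\tfrac{\alpha^2}4D. \tag{4}$$

*Proof.* On the smooth boundary $\rho_{\nu\nu}=H\rho_\nu$, so $\partial_\nu f=\alpha Hf$. Put $b=|T\nabla\rho|/P$. Then $f\Delta f=\alpha f^2(a^2-(2-\alpha)b^2)$. On integrating by parts the boundary terms cancel, and
$$E(\zeta f)=c_nF+L-\alpha D+\alpha(2-\alpha)\int\zeta^2f^2b^2 .$$

The tensor $S=|T|^2g-2T^2$ is divergence-free, because $T$ is trace-free and Codazzi. Hence
$$\operatorname{div}(\rho S\nabla\rho)=P|T|^2-2|T\nabla\rho|^2-(n-1)\rho^2|T|^2-2\rho\operatorname{tr}T^3 .$$
Multiply by $\zeta^2P^{\alpha-2}$ and integrate. There is no boundary term. The cubic term and the derivative of the weight contribute at most
$$C\int f^2\big(\zeta^2sa^3+|\zeta||\nabla\zeta|sa^2\big)\le\epsilon(D+L),$$
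since $sa\le\epsilon$. Thus
$$2\int\zeta^2f^2b^2=D-(n-1)J+O(\epsilon)(D+L).$$
Substitution gives (3), since $\alpha(n-1)=\frac{n-2}2$. The total coefficient of $J$ in (3) is negative, which gives (4). ∎

## 3. The main estimate

**Proposition 6.** Let $U$ be $(\eta,\sigma)$-admissible with $\eta\le\eta(n)$, and let $0\le\delta\le Q(B)$. Suppose that $E(u)\ge(Q(B)-\delta)\|u\|_{2^*}^2$ for all smooth $u$ on $\overline U$ vanishing on $\{R<\sigma/2\}$. If $\sigma>0$, suppose also that $\delta\le\sigma^{n-1}$. Then, with $e=Z(N)\in S^n$ and some $C_0=C_0(n)$,
$$\mathcal H^{n-1}\big(\partial U\cap B(x,t)\cap\{R\ge\sigma\}\big)\le Ct^{n-1}\quad\text{for all }x,t, \tag{5}$$
$$\int_{\partial U\cap\{R\ge C_0\sigma\}}\frac{|\nu-e|^2}{R}\le C(\delta+\sigma^{n-2}). \tag{6}$$

*Proof.* If $\sigma=0$, take $\zeta=1$. Otherwise take $0\le\zeta\le1$ with $\zeta=0$ on $\{R\le\sigma\}$, $\zeta=1$ on $\{R\ge2\sigma\}$ and $|\nabla\zeta|\le C/\sigma$. Put
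$$z=e\cdot x,\qquad h=\rho-z,\qquad p=|Z-e|^2=|\nabla h|^2+h^2.$$
By Lemma 4, (2) and (G2), we have $|e-N|\le\epsilon$ and $|F-V|\le\epsilon$.

*Step 1: a pointwise bound for $p$.* Let $x\in\overline U$ with $R(x)\ge C_0\sigma$. At arclength $t$ on the curve (G1) from $x$ to $N$, we have $d\asymp t+d(x)$. For any $\ell>0$ put $w_\ell=(d/\ell)^{1/2}+(\ell/d)^{1/2}$. Then $\int(d\,w_\ell)^{-1}\le C$ along the curve.

Integrate $|\nabla Z|=|T|$ along the curve. Apply Cauchy–Schwarz, and then the mean value inequality for $|T|^2$ on balls of radius $d/2$. This gives
$$p(x)\le C\int_{\Gamma(x)}w_\ell\,d^{2-n}|T|^2,\qquad\Gamma(x)=\{y\in U:|y-x|\le Cd(y)\}. \tag{7}$$
Since $d\le R$, we have $\Gamma(x)\subset\{R\ge2\sigma\}$ if $C_0$ is large. Taking $\ell=1$ and using Fubini, (G2) and (2),
$$\int_{R\ge C_0\sigma}p\,d^{-\gamma}\le C\int_{R\ge2\sigma}d^{3/2-\gamma}|T|^2\le CD .$$
On $\{\sigma\le R\le C_0\sigma\}$ use $p\le Cd^{-\epsilon}$ and (G2). Altogether,
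$$\int_{R\ge\sigma}p\,d^{-\gamma}\le CD+C\sigma^{n-1}. \tag{8}$$

*Step 2: $J\le D/n$.* Fix a small $\tau>0$. Since $|T|^2$ is subharmonic, its mean over $\{z=t\}$ is nonincreasing in $t\in(\tau,1)$. Chebyshev's integral inequality gives
$$\int_{z>\tau}z^2|T|^2\le m_\tau\int_{z>\tau}|T|^2,$$
where $m_\tau$ is the mean of $z^2$ on the cap $\{z>\tau\}$. Note that $m_\tau\to\frac1{n+1}$ as $\tau\to0$.

On the cap, $P\to1$ and $s/z\to1$ uniformly as $\eta\to0$. Off the cap, $s\le2d\le C\tau$. Choosing first $\tau$ and then $\eta$ small proves the claim.

*Step 3: the volume.* Write $q(u)=|\nabla u|^2-nu^2$. We have $\Delta p=2|T|^2$, $\Delta h^2=2q(h)$ and $q(h)=p-(n+1)h^2$. Hence
$$\tfrac12\Delta q(h)=|T|^2-(n+1)q(h).$$
Also $\frac12\Delta\rho^2=P-(n+1)\rho^2$ and $q(h)-q(z)=\operatorname{div}(\rho\nabla(\rho-2z))$. Combining these identities,
$$q(z)=\rho^2|T|^2+(1-P)q(h)-\operatorname{div}Y,$$
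$$Y=\rho\nabla(\rho-2z)+\tfrac12\rho^2\nabla q(h)-\rho\,q(h)\nabla\rho .$$
The field $Y$ vanishes on the smooth boundary. On $\{R\ge\sigma\}$, Lemma 4 and (2) give $|Y|\le Cd(1+P)^2\le C$. Moreover $\rho^2|T|^2=f^2s^2a^2P^{2-\alpha}$, $s^2|P^{2-\alpha}-1|\le\epsilon$ and $|q(h)|\le np$. Integrating against $\zeta^2$ and using (2) and (8), we get
$$\int_Uq(z)\le J+\epsilon D+C\sigma^{n-1}.$$

Now $1=q(z)+(n+1)z^2$ and $(n+1)\int_{\{z>0\}}z^2=V$. On $U\cap\{z<0\}$ we have $d\le\epsilon$ and $z^2\le h^2\le p$. So (8) yields
$$|U|-V\le J+\epsilon D+C\sigma^{n-1}. \tag{9}$$

*Step 4: the energy.* By the hypothesis, Hölder's inequality and convexity of $t\mapsto t^{-2/n}$,
$$E(\zeta f)\ge(c_nV^{2/n}-\delta)|U|^{-2/n}F\ge c_nF-\tfrac{n-2}2\,\tfrac FV\,(|U|-V)-C\delta .$$
Insert (9) and compare with (3). The terms $\frac{n-2}2J$ cancel. By Step 2, $D-(n-1)J\ge D/n$. For small $\eta$ we conclude that
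$$D\le C(\delta+L+\sigma^{n-1}). \tag{10}$$

*Step 5: the cutoff error.* We claim that
$$D\le C(\delta+\sigma^{n-2}),\qquad P\le C(R/d)^\epsilon\ \text{ on }\{R\ge\sigma\}. \tag{11}$$
For $\sigma=0$ this is (10) and (2).

For $\sigma>0$, choose $y_0$ with $R(y_0)\ge C_0\sigma$ and $d(y_0)\asymp R(y_0)\asymp\sigma$. By (1), (2) and (G2), the right side of (10) is at most $C\sigma^{n-2}f(y_0)^2$. On the curve from $y_0$ to $N$, the mean value inequality gives $d^nf^2a^2\le CD$. By (1), on this curve,
$$a\le Cd^{-1}(\sigma/d)^{(n-2)/2-\epsilon}.$$
So $\int a\le C$, and $P\asymp1$ along the whole curve. This proves the first claim. For the second, use (1) to compare a point $y$ with a point of the curve where $d\asymp R(y)$.

*Step 6: the boundary.* Let $x\in\partial U$, $R(x)\ge\sigma$ and $t\le R(x)/4$. Let $\phi$ be a standard cutoff equal to $1$ on $B(x,t)$ and supported in $B'=B(x,2t)$. Since $E(\phi f)\ge0$, (4) gives
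$$\int\phi^2f^2a^2\le Ct^{-2}\int_{U\cap B'}f^2.$$
By (1) and (G2), $\int_{U\cap B'}f^2\int_{U\cap B'}f^{-2}\le Ct^{2n}$. Hence $\int\phi a\le Ct^{n-1}$.

The field $\nabla\rho/\sqrt P$ has length at most $1$ and equals $\nu$ on the boundary. Its divergence is at most $n+a$ in absolute value. The divergence theorem gives $\int_{\partial U}\phi\le Ct^{n-1}$. Summing over dyadic annuli about $o$ proves (5). A further dyadic summation gives, for $j=\frac12,\frac32$,
$$\int_{\partial U\cap B(y,Cd(y))\cap\{R\ge\sigma\}}R^{-j}\le Cd(y)^{n-1}R(y)^{-j}.$$

Finally $\nu=Z/|Z|$, so $|\nu-e|^2\le4p$. Use (7) with $\ell=R(x)$, then Fubini and (11):
$$\int_{\partial U\cap\{R\ge C_0\sigma\}}\frac pR\le C\int_{R\ge2\sigma}(d/R)^{1/2}|T|^2\le CD\le C(\delta+\sigma^{n-2}).\qquad∎$$

## 4. Qualitative stability

**Proposition 7.** Let $\Omega_k\subset\mathbb R^n$ be smooth bounded domains with connected boundary. If $\delta(\Omega_k)\to0$, then $\mathcal A(\Omega_k)\to0$.

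For $n=3$ this is [MY, Theorem 1]. In this section $n\ge4$. We fix a small $\eta_0=\eta_0(n)$. Primed constants and $c_0$ may depend on $\eta_0$.

**Lemma 8.** Let $W\subset\mathbb R^n$ be open, $0\in\partial W$ and $\Lambda\ge\eta_0^{-2}$. Suppose that for every $y\in\partial W$ with $|y|\le\Lambda$, the set $W$ is smooth near $y$ and $\eta_0$-flat at $(y,t)$ for $t\le\Lambda$. Put $\kappa=\eta_0^{1/4}$. Then, for some vector $b$ with $|b|\le C\kappa$, the set $\Pi(W-b)$ is $(C\kappa,(\eta_0\Lambda)^{-1})$-admissible, with $|o-\Pi(\infty)|\le C/\Lambda$.

*Proof.* Put $R_0=|\cdot-\Pi(\infty)|$, so that $R_0(\Pi y)=2(1+|y|^2)^{-1/2}$. Let $x\in\partial\Pi(W)$ and $\max(R_0(x),t)\ge\kappa^{-3}/\Lambda$.

If $t\le\kappa R_0(x)$, then on the relevant ball $\Pi$ is, after rescaling, $C\kappa$-close to an isometry in $C^1$. This gives $C\kappa$-flatness at $(x,t)$.

Otherwise let $v$ be a flatness direction of $W$ at $(0,\ell)$, where $\ell=2/(\kappa t)\le\Lambda$. A point $x'=\Pi(y)\in B(x,t)$ satisfies
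$$R_0(x')\le2t/\kappa,\qquad x'\cdot(v,0)=\tfrac12R_0(x')^2\,y\cdot v.$$
If $|x'\cdot(v,0)|>4\kappa t$, then $|y|<\ell$ and $|y\cdot v|>\eta_0\ell$. So the sign of $x'\cdot(v,0)$ decides whether $x'\in\Pi(W)$. This again gives $C\kappa$-flatness.

Taking $t=2$ shows that $\Pi(W)$ lies between two caps $C\kappa$-close to a hemisphere. Translate $W$ in the corresponding direction $v$. By continuity and domain monotonicity, a translation of size at most $C\kappa$ makes the first eigenvalue equal to $n$. It acts on $S^n$ by a map $C\kappa$-close to the identity in $C^2$, so flatness persists. Take for $o$ a boundary point nearest to $\Pi(\infty)$. ∎

Different sheets of a boundary may nearly touch from outside, so we work with local components. A **patch of radius $r$** at $x\in\partial\Omega$ is a union $W$ of components of $\Omega\cap B(x,2r)$ such that $x\in\partial W$ and $W$ is $\eta_0$-flat at $(y,t)$ for all $y\in\partial W\cap B(x,r)$ and $t\le r$. Patches restrict to patches of smaller radius. A test function on $\overline W$ compactly supported in $B(x,2r)$ extends by zero to $\overline\Omega$.

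We write $W_k\to W$ if compact subsets of $W$ eventually lie in $W_k$, and compact sets disjoint from $\overline W$ eventually miss $W_k$.

**Lemma 9.** Suppose $\delta(\Omega_k)\to0$, and let $W_k$ be patches of $\Omega_k$ of radius $1$ at $x_k\to x$. Then a subsequence converges in $B(x,c_0)$ to one side of a sphere or hyperplane through $x$.

*Proof.* A subsequence converges in $B(x,1)$ to an open set $W$ that is $2\eta_0$-flat at small scales. Its boundary $\Sigma$ is porous, so the convergence also holds in $L^1$.

Let $y\in\Sigma\cap B(x,\frac14)$ and take $y_k\in\partial W_k$ with $y_k\to y$. Choose $r_k\to0$ with $\delta(\Omega_k)\le r_k^{n-1}$. Apply Lemma 8 and Proposition 6 to $(W_k-y_k)/r_k$, with $\Lambda=1/(2r_k)$ and $\sigma=2r_k/\eta_0$.

Let $O_w$ denote reflection in $w^\perp$. Locally uniformly for $0<|w-y|\le c'$, the maps $w\mapsto\Pi((w-y_k)/r_k-b_k)$ behave as follows:

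- the conformal factor is asymptotic to $2r_k|w-y|^{-2}$;
- the normalized differential tends to $(O_{w-y},0)$;
- $R\asymp r_k/|w-y|$.

By (5), $W$ has finite perimeter near $y$. Divide (6) by $r_k^{n-2}$ and write $|\nu-e|^2=2-2\nu\cdot e$. Perimeter is lower semicontinuous and the measures $\nu\,d\mathcal H^{n-1}$ converge weakly. So there is $e(y)\in S^n$ with
$$\int_{\partial^*W\cap B(y,c')}\frac{|(O_{w-y}\nu(w),0)-e(y)|^2}{|w-y|^{2n-3}}\,d\mathcal H^{n-1}(w)\le C'. \tag{12}$$

Let $v$ be a flatness direction at $(y,t)$. Let $\phi\ge0$ be a fixed radial bump function, scaled to $\{t/4<|w-y|<t\}$. The divergence theorem and comparison with a half-space give
$$\int_{\partial^*W}\phi\,O_{w-y}\nu=c\,t^{n-1}(v+O(\eta_0)).$$
In particular $\int_{\partial^*W}\phi\ge ct^{n-1}$. Cauchy–Schwarz and (12) then give
$$|(v,0)-e(y)|\le C\eta_0+C't^{(n-2)/2}.$$
So all flatness directions at $y$, at scales below a fixed $t'$, nearly agree. At scale $t'$ the directions at nearby points also nearly agree. Therefore $\Sigma$ is a Lipschitz graph in a ball of fixed radius about $x$. At points of differentiability, the same computation with $t\to0$ gives $e(y)=(\nu(y),0)$.

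The vector $O_{w-y}\nu(w)-\nu(w)$ is parallel to $w-y$. Hence
$$|(\nu(w)-\nu(y))\wedge(w-y)|\le|w-y|\,|O_{w-y}\nu(w)-\nu(y)|.$$
Let $X$ be the horizontal part of $\nu$, viewed as a function on a disc in $\mathbb R^{n-1}$. Integrating (12) in $y$ gives
$$\iint\frac{|(X(w)-X(y))\wedge(w-y)|^2}{|w-y|^{2n-1}}\,dw\,dy<\infty .$$
As in [B], Jensen's inequality transfers this bound to mollifications $\tilde X$ of $X$ on smaller discs. Since $\int_0^1r^{3-n}dr=\infty$ for $n\ge4$, it forces $(D\tilde X\,\xi)\wedge\xi=0$ for every vector $\xi$.

Thus $D\tilde X$ is a multiple of the identity. The multiple is constant because $n-1\ge2$. So $X(y)=\lambda y+X_0$. The graph has gradient $-X/\sqrt{1-|X|^2}$, and is therefore spherical or planar. ∎

*Proof of Proposition 7.* It suffices to prove the conclusion along a subsequence. Let $r_k(x)$ be the supremum of the radii of patches of $\Omega_k$ at $x$. By smoothness and boundedness, $0<\inf r_k<\infty$. Normalize so that
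$$\inf r_k=2,\qquad 0\in\partial\Omega_k,\qquad r_k(0)<3.$$

*Continuation of a sheet.* Suppose two unit patches share a point $y$ within $\frac12$ of both centers. The curves (G1) show that they agree on $B(y,c)$. We may assume $10c_0\le c$.

Let $x_k\in\partial\Omega_k$ converge. Along a subsequence, Lemma 9 gives a sphere or hyperplane $S$ and a side $S^+$. Call $p\in S$ *good* if some unit patches with centers tending to $p$ converge to $S^+$ in $B(p,c_0)$.

Let $p$ be good and $p'\in S\cap B(p,c_0/2)$. Take unit patches centered at boundary points of the given patches that tend to $p'$. They agree with the given patches near $p'$. By Lemma 9, all their subsequential limits equal $S^+$ in $B(p',c_0)$. Hence every point of $S$ is good.

These patches agree on overlaps. On each bounded part of the $c_0/4$-neighborhood of $S$, they therefore glue to a union $W_k$ of local components of $\Omega_k$ that converges to $S^+$.

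If $S$ is a sphere, the sheet of $\partial W_k$ near $S$ is open and closed in $\partial\Omega_k$. By connectedness it is all of $\partial\Omega_k$, and so $\mathcal A(\Omega_k)\to0$. It remains to exclude the case where only hyperplanes arise.

In that case, take $S^+=\{y_n>0\}$ for the sheet through $0$. Let $\Sigma$ be a local Hausdorff limit of $\partial\Omega_k$. It is a union of hyperplanes missing $\{0<y_n<c_0/4\}$, so they are all horizontal.

Suppose $\Sigma$ misses $\{y_n>0\}$. Then $(W_k\cup\{y_n>c_0/8\})\cap B(0,6)$ is a patch of radius $3$ for large $k$. It is flat at small scales by construction, and at the remaining scales by convergence. This contradicts $r_k(0)<3$.

So there is a lowest hyperplane of $\Sigma$ above $S$. Its sheet can be chosen to face downward: start the continuation at boundary points nearest to a fixed point just below it. After a fixed rescaling, local components of $\Omega_k$ thus converge to the slab $\mathcal S=\{0<y_n<1\}$.

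*Exclusion of the slab.* Let $u$ be a standard bubble centered at $0$, with $-\Delta u=u^{2^*-1}$. Since $\partial_nu<0$ on the upper face, $\int_{\mathcal S}|\nabla u|^2<\int_{\mathcal S}u^{2^*}$. So its quotient on $\mathcal S$ is less than $(\int_{y_n>0}u^{2^*})^{2/n}=Q(B)$. Cutting off, we get $\psi\in C_c^\infty(\mathbb R^n)$ with
$$\int_{\mathcal S}|\nabla\psi|^2<Q(B)\|\psi\|^2_{L^{2^*}(\mathcal S)}.$$
Write $\psi=\psi_1+\psi_2$, with supports in $\{y_n<\frac23\}$ and $\{y_n>\frac13\}$ respectively. These functions depend only on $n$.

Apply Lemma 8 to the half-space-like set bounded by the lower sheet, truncated at radii tending slowly to infinity. We obtain admissible sets with $\sigma_k\to0$. They converge to a cap with first eigenvalue $n$, that is, a hemisphere.

By Lemma 4 and (2), $\rho_k\le C\sqrt d$ on $\{R\ge\sigma_k\}$. So $\rho_k$ converges to the height function, and $f_k\to1$ smoothly in the interior. By (2) and (G2), the $f_k^2$ are uniformly integrable on $\{R\ge\sigma_k\}$. Let $f_{1,k}$ be $f_k$ composed with the map to the sphere. By (4) and conformal invariance,
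$$\limsup E(\psi_1f_{1,k})\le(1+\epsilon)\int_{\mathcal S}|\nabla\psi_1|^2 .$$

Construct $f_{2,k}$ likewise from the upper sheet, and test $\Omega_k$ with $\psi_1f_{1,k}+\psi_2f_{2,k}$. The cross term is supported in the interior, so it converges. By Fatou's lemma,
$$Q(B)\|\psi\|_{L^{2^*}(\mathcal S)}^2\le\int_{\mathcal S}|\nabla\psi|^2+C\epsilon .$$
This is false once $\eta_0=\eta_0(n)$ is small enough. ∎

## 5. Proof of Theorem 1

Let $\theta$ be the supremum of $\mathcal A$ over all bounded Möbius images of $\Omega$. By Proposition 7, $\theta$ is as small as we wish when $\delta_0$ is small. We may assume $\theta>0$.

**Lemma 10.** Let $\Omega'$ be a Möbius image of $\Omega$ that is bounded or has $\infty$ on its boundary. Let $\ell=\operatorname{diam}\partial\Omega'\le\infty$, $x\in\partial\Omega'$ and $t\le c\ell$. Then $\Omega'$ is $C(\theta+t/\ell)$-flat at $(x,t)$.

Moreover, there is a hyperplane or sphere $S$ of radius at least $t$ such that, in $B(x,t)$, each of $S$ and $\partial\Omega'$ lies within $C\theta t$ of the other.

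*Proof.* Suppose first that $\Omega'$ is $\frac14$-flat at $(x,t/2)$. After a similarity, $t=1$, $|x|=\frac14$ and $B(0,\frac18)\cap\Omega'=\emptyset$.

The inversion $y^*=y/|y|^2$ maps $\Omega'$ to a domain $\Omega^*\subset B(0,8)$. Its boundary contains a point of norm $4$ and a point of norm at most $C/\ell$. So there is a ball with
$$B(p,r)\subset\Omega^*\subset B(p,(1+\theta)r),\qquad r\asymp1,\qquad \big||p|-r\big|\le C(\theta+1/\ell).$$
The identity
$$|y^*-p|^2-|p|^2=|y|^{-2}(1-2p\cdot y) \tag{13}$$
gives the asserted flatness, with direction $p/|p|$. For $S$ take the inverse image of $\partial B(p,r)$.

The initial supposition holds for small $t$ by smoothness. It follows for all $t\le c\ell$ by repeatedly doubling $t$. ∎

**Part (b).** Normalize $B\subset\Omega\subset B(0,1+\theta)$. After a dilation by a factor in $[(1+\theta)^{-1},1]$, the set $U=\Pi(\Omega)$ has first eigenvalue $n$. It is $(C\sqrt\theta,0)$-admissible: use Lemma 10 at scales below $\sqrt\theta$, and closeness to the hemisphere at larger scales. Proposition 6 gives
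$$\int_{\partial U}|\nu-e|^2\le C\delta.$$
On $\partial U$ we have $\nu\cdot x=0$, so $|e\cdot x|\le|\nu-e|$. Thus $|\nu-e|$ controls the error in both position and normal relative to the hemisphere $\{e\cdot x>0\}$. The preimage of this hemisphere is a ball close to $B$. Normalizing that ball to be $B$ gives (b).

**Part (a).** Put $g(y)=|y|^2-1$, and let $m=\max_{\partial\Omega}|g|$ be attained at $x$. Fix a small $t$ and take $S$ from Lemma 10.

Suppose $m\ge C_1\theta t$, with $C_1=C_1(n)$ large. Then $|g|\le2m$ on $S\cap B(x,t)$. Also $|g(x')|\ge\frac34m$ at some $x'\in S$ with $|x'-x|\le C\theta t$.

Along unit speed geodesics of $S$ we have $g'''=-k^2g'$, where $k\le1/t$ is the curvature of $S$. On an interval of length $t/2$, solutions of such equations satisfy $\sup|g'|\le Ct^{-1}\sup|g|$, by scaling and compactness. So $|g|\ge m/2$ on $S\cap B(x',2ct)$. It follows that $|g|\ge m/4$ on $\partial\Omega\cap B(x,ct)$.

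By flatness and projection, this last set has area at least $ct^{n-1}$. Since $|g|\le C|\nu+y|$ on $\partial\Omega$, part (b) gives $m^2t^{n-1}\le C\delta$. In every case, therefore,
$$\mathcal A(\Omega)\le Cm\le Ct^{-(n-1)/2}\sqrt\delta+Ct\theta .$$
This applies to each bounded Möbius image of $\Omega$, with the same $\delta$ and $\theta$. Take the supremum and fix $t$ with $Ct\le\frac12$. We get
$$\theta\le C\sqrt\delta .$$
Hence $m\le C\sqrt\delta$, which is (a).

**Part (c).** Follow the curve (G1) from any point toward $N$. After length $C\sqrt\delta$ it is deep enough to lie in the inner ball of (a). That ball is convex, so (c) follows.

**Part (d).** At a critical point of $\rho$ we have $s=1$, so $d\ge\frac12$. In that region $\rho$ is $C^2$-close to $x\cdot N$. So $\rho$ has exactly one critical point, a nondegenerate maximum. The Morse lemma and the gradient flow give (d). ∎

## 6. Proof of Theorem 2

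We parametrize the boundary conformally, as Semmes [Se] does for chord-arc surfaces, and extend by averaging in the manner of Beurling and Ahlfors.

Put $\mu=\sqrt\delta$. Send a boundary point to $\infty$ and let $\Sigma$ be the finite part of the boundary. By Lemma 10, the domain is $C\mu$-flat at all boundary points and scales. We claim that for each $x\in\Sigma$ and $t>0$ there is a unit vector $v$ with
$$\int_{\Sigma\cap B(x,t)}|\nu-v|^2\le C\mu^2t^2. \tag{14}$$

To see this, invert as in Lemma 10 and let $B(p,r)$ be the ball given by Theorem 1 for $\Omega^*$. Since $0\in\partial\Omega^*$, we have $||p|-r|\le C\mu$. By (13), $|1-2p\cdot y|\le C\mu$ on $\Sigma\cap B(x,1)$. Normals transform by $O_y$, and
$$O_y(p-y^*)=p+(1-2p\cdot y)y^*.$$
So Theorem 1(b) and the area bound (5) give (14) with $v=p/|p|$.

By Theorem 1(d) and uniformization, there is a conformal diffeomorphism $\Phi:\mathbb R^2\to\Sigma$, oriented by $\nu$. Since the boundary is smooth at $\infty$, $D\Phi$ tends at infinity to a nonzero conformal linear map. For discs $\mathbb D(x,r)$ define
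$$\omega(x,r)=\inf_A\frac1{|A|}\Big(\frac1{\pi r^2}\int_{\mathbb D(x,r)}|D\Phi-A|^2\Big)^{1/2},$$
where $A:\mathbb R^2\to\mathbb R^3$ ranges over nonzero conformal linear maps. Then $\omega(x,r)\to0$ as $r\to\infty$.

**Claim.** There are absolute constants $\omega_0,\kappa>0$ such that $\omega(x,r)\le\omega_0$ implies $\omega(x,\kappa r)\le\frac12\omega(x,r)+C\mu$.

*Proof.* Normalize $x=0$, $r=1$ and $|A|=1$ for an optimal $A$. Write $\omega=\omega(0,1)$. Some circle of radius in $(\frac12,1)$ has image of length at most $C$.

Reifenberg's theorem [Rf] says that, for a set sufficiently flat at all points and scales, $\Sigma\cap B(y,t)$ lies in a topological disc contained in $\Sigma\cap B(y,Ct)$. Such a disc containing the image of our circle also contains its Jordan interior. So $\Phi(\mathbb D_{1/2})$ has diameter at most $C$. By (14) and conformality,
$$\int_{\mathbb D_{1/2}}|\nu\circ\Phi-v|^2|D\Phi|^2\le C\mu^2 .$$

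Identify $v^\perp$ with $\mathbb C$ and write $\Phi=(\varphi,\Phi\cdot v)$. Pointwise,
$$|\bar\partial\varphi|+|\nabla(\Phi\cdot v)|\le C|\nu\circ\Phi-v||D\Phi|.$$
Subtract from $\varphi$ the Cauchy transform of $1_{\mathbb D_{1/2}}\bar\partial\varphi$. Since the Beurling transform is bounded on $L^2$, this gives a holomorphic $k$ with $\|D\Phi-Dk\|_{L^2(\mathbb D_{1/2})}\le C\mu$.

Interior estimates give $|Dk(0)-A|\le C(\omega+\mu)\le\frac12$, and $|Dk-Dk(0)|\le C\kappa(\omega+\mu)$ on $\mathbb D_\kappa$. Thus
$$\omega(0,\kappa)\le C\kappa(\omega+\mu)+C\mu/\kappa.$$
Choose $\kappa$ small. ∎

Iterating the claim downward from arbitrarily large radii gives $\omega(x,r)\le C\mu$ for all $x,r$.

Let $\chi$ be a radial mollifier supported in the unit disc. For $t\in\mathbb R$ define
$$\Phi_t(x)=\int\Phi(x+ty)\chi(y)\,dy,\qquad\Psi(x,t)=\Phi_t(x)+t\,\mathbf n(D\Phi_t(x)),$$
where $\mathbf n(A)=(Ae_1\times Ae_2)/|Ae_1\times Ae_2|^{1/2}$.

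For $t\ne0$, let $A$ be optimal on $\mathbb D(x,|t|)$. Then $D\Phi_t=A+O(\mu|A|)$. The quantities $\partial_t\Phi_t$ and $t\nabla_{x,t}D\Phi_t$ are averages of $D\Phi$ against bounded kernels of mean zero, so they are $O(\mu|A|)$. Hence
$$D\Psi=(A,\mathbf n(A))+O(\mu|A|),$$
and $(A,\mathbf n(A))$ is an orientation-preserving similarity. At $t=0$ we have $D\Psi=(D\Phi,\mathbf n(D\Phi))$.

So $\Psi$ is a smooth local diffeomorphism of $\mathbb R^3$ with dilatation at most $1+C\mu$. By Zorich's theorem [Z], a locally injective quasiregular map $\mathbb R^3\to\mathbb R^3$ is a homeomorphism onto $\mathbb R^3$. Since $\Psi$ maps the plane onto $\Sigma$, it maps a half-space onto the domain. Composing with Möbius maps proves Theorem 2. ∎

## 7. Proof of Theorem 3

**The deficit of ellipsoids.** Clearly $\mathcal A(\Omega_t)=t$. The following argument parallels one in [MS] for the trace quotient.

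Represent the conformal class of $\Omega_t$ by a smooth family of metrics $g_t$ on the hemisphere, with $g_0$ round and fixed volume form. As quadratic forms on $H^1$,
$$E_t=E_0+tE'+O(t^2)E_0,$$
with $E'$ bounded.

For a positive extremal $v$ of $E_0$, the number $E_t(v)$ is a fixed multiple of $\int\mathrm{Scal}+2\int H$ for the metric $v^{4/(n-2)}g_t$. At $t=0$ this metric is Einstein with totally geodesic boundary, and its variation is trace-free. Hence $E'(v)=0$.

The Bianchi–Egnell inequality [BE] gives, for every $u$, a multiple $v$ of an extremal with
$$E_0(u-v)\le C\big(E_0(u)-Q(B)\|u\|_{2^*}^2\big).$$
To obtain this on the hemisphere, apply [BE] to the even extension of $u$. Extremals on $S^n$ are parametrized by hyperbolic space. Replace the resulting extremal by the even one midway between it and its mirror image.

Now $|E'(u)|=|E'(u)-E'(v)|\le CE_0(u-v)^{1/2}E_0(u)^{1/2}$. Young's inequality gives
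$$E_t(u)\ge Q(B)\|u\|_{2^*}^2-Ct^2E_0(u).$$
Since $E_0\le2E_t$ for small $t$, we get $\delta(\Omega_t)\le Ct^2$.

**The dilatation of ellipsoids.** Let $\Psi:B\to\Omega_t$ be $(1+\tau)$-quasiconformal with $\tau\le t$. We may assume $\Psi(0)=0$. By Reshetnyak's stability theorem [Rs, Chapter 4], there is a Möbius map $\phi$ with $|\phi^{-1}\Psi(x)-x|\le C\tau$ on $B$.

Then $B(0,1-C\tau)\subset\phi^{-1}(\Omega_t)\subset B(0,1+C\tau)$ and $|\phi^{-1}(0)|\le C\tau$. So $\phi$ approaches the orthogonal group as $t\to0$, and is uniformly Lipschitz near $\overline B$. Hence $\partial\Omega_t$ lies within $C\tau$ of the sphere $\phi(\partial B)$. This forces $t\le C\tau$.

**Failure of the converse.** Let $\chi\in C_c^\infty(\mathbb R^{n-1})$ equal $1$ on the unit disc. For small $\tau$ put
$$\lambda=\tau^{-3},\qquad h(y')=\tau\lambda^{-1}\chi(y')\sin\lambda y_1.$$
The domain $\{y_n>h\}$ is a Möbius image of a smooth bounded domain. A vertical shear shows that it has $K\le1+C\tau$.

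Fix a cutoff $\psi$ supported in the unit ball, with $\psi(0)=1$. For a constant $b\in(0,1)$ take
$$u=\psi(y',y_n-h)\big(1+b\tau e^{-\lambda(y_n-h)}\sin\lambda y_1\big).$$
On the support of $u$, we have $H\,d\mathcal H^{n-1}=\partial_1(\arctan h_1)\,dy'$ and $h_{11}=-\tau\lambda\sin\lambda y_1$. Integrating the $\psi^2$ term by parts gives
$$\int Hu^2\le C-cb\tau^2\lambda+Cb^2\tau^3\lambda.$$
Also $\int|\nabla u|^2\le C+Cb^2\tau^2\lambda$ and $\|u\|_{2^*}\asymp1$. For small fixed $b$, it follows that $Q\to-\infty$ as $\tau\to0$. ∎
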